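\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\def\R{\mathbb{R}}
\def\K{\mathbb{K}}
\def\NN{\mathcal{N}}
\def\EE{\mathcal{E}}
\def\HH{\mathcal{H}}
\def\eps{\varepsilon}
\def\de{\,\mathrm{d}}
\def\step#1#2{\par\medskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\\}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Optimal convex sets in Cheeger's inequality]{The shape of the optimal convex sets\\ in Cheeger's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 49Q10. Secondary: 35P15, 52A40}
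\keywords{Cheeger constant, $p$-Laplacian, convex sets, polygons, shape optimization}

\begin{document}

\begin{abstract}
We study the convex sets that minimize the ratio $\lambda_p^{1/p}/h$, where $\lambda_p$ is the first Dirichlet eigenvalue of the $p$-Laplacian, $1<p<\infty$, and $h$ is the Cheeger constant. In the plane we prove that every minimizer is a polygon, with a number of sides bounded in terms of $p$ alone. In every dimension we prove that the normals of a minimizer lie in a closed negligible subset of the sphere, so that no minimizer is of class $C^1$. For $p=2$ we prove that the square is a strict local minimizer among all planar convex sets. This gives the local form of a conjecture of Parini, and it reduces the global form, which remains open, to a finite-dimensional problem.
\end{abstract}

\maketitle

\section{Introduction}

To a bounded open set $\Omega\subseteq\R^N$ and an exponent $1<p<\infty$ one associates the Cheeger constant and the first Dirichlet eigenvalue of the $p$-Laplacian,
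\[
h(\Omega):=\inf_{E\subseteq\Omega,\ |E|>0}\frac{P(E)}{|E|}\,,\qquad
\lambda_p(\Omega):=\min_{u\in W^{1,p}_0(\Omega)\setminus\{0\}}\frac{\int_\Omega|\nabla u|^p}{\int_\Omega|u|^p}\,.
\]
Cheeger's inequality~\cite{Che70,LW97} says that the scale-invariant functional
\[
F_p[\Omega]:=\frac{\lambda_p(\Omega)^{1/p}}{h(\Omega)}
\]
is never smaller than $1/p$. We are interested in its infimum $m_N$ over the class $\K^N$ of the nonempty bounded open convex subsets of $\R^N$, with $N\ge2$, and above all in the sets that attain it.

The problem was posed by Parini~\cite{Par17} for $N=p=2$. He showed that minimizers exist, derived some necessary conditions for optimality, and conjectured that the square $Q$ is optimal, that is,
\begin{equation}\label{eq:parini}
F_2[\Omega]^2\ge F_2[Q]^2=\frac{2\pi^2}{(2+\sqrt\pi)^2}=1.3870\ldots\qquad\text{for every }\Omega\in\K^2.
\end{equation}
After the work of Ftouhi~\cite{Fto21} and of Briani, Buttazzo and Prinari~\cite{BBP23}, the existence of minimizers for all $N$ and $p$ was established by Pratelli and Saracco~\cite{PS25}. The supremum of $F_p$ on $\K^N$ is by now well understood, see~\cite{Par17,Bra20,CLS26,DP26}, and the problem without the convexity constraint is studied in~\cite{BBV25}.

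Much less is known about the minimizers themselves. Endo, Liu and Mariano~\cite{ELM26} have shown, with a computer-assisted proof, that the equilateral triangle minimizes $F_2$ among triangles. Its value is $F_2^2=1.3882\ldots$, less than $0.1\%$ above that of the square, which indicates how delicate~\eqref{eq:parini} is. The best published lower bound that we know for all planar convex sets is $F_2^2\ge0.902$, see~\cite{Fto21}. To our knowledge it has not been shown, for any finite $p$, that a planar minimizer is a polygon, nor that the square is even locally optimal.

We prove both facts, together with a result in every dimension. Local minimality always refers to the Hausdorff distance in $\K^N$.
\begin{itemize}
\item For every $1<p<\infty$, each local minimizer of $F_p$ in $\K^2$ is a polygon, and global minimizers have at most $n(p)$ sides (Theorem~\ref{thm:polygon} and Corollary~\ref{cor:sides}).
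\item For every $N\ge2$ and $1<p<\infty$, the normals at the regular boundary points of a local minimizer lie in a closed negligible subset of the sphere (Theorem~\ref{thm:normals}). Thus minimizers are never of class $C^1$, although balls are asymptotically optimal as $N\to\infty$, see~\cite{Fto21,BBP23}.
\item Inequality~\eqref{eq:parini} holds for all convex sets close to the square, with equality only for squares (Theorem~\ref{thm:square}).
\end{itemize}
We do not prove~\eqref{eq:parini} in full. What is left is a comparison among polygons with a bounded number of sides that stay away from the square; our bound on the number of sides is not explicit. On the whole of $\K^2$ we only obtain $F_2^2>1.06$ (Proposition~\ref{prop:global}).

That concave functionals have polygonal minimizers in $\K^2$ is a principle due to Lamboley and Novruzi~\cite{LN09}, extended to functionals involving eigenvalues in~\cite{LNP12}. In higher dimension, the vanishing of the Gauss curvature of optimal bodies was proved for other problems in~\cite{BFL12,RSW12}. We borrow the basic mechanism from these papers: a perturbation with small support affects a perimeter more than an eigenvalue. Their theorems do not apply to $F_p$, however. The Cheeger constant only feels the part of $\partial\Omega$ touched by the Cheeger set, and this part could a priori be very sparse. The main new point in the plane is the estimate~\eqref{eq:density}, by which the contact set of a minimizer has positive density at all small scales. In higher dimension it is a barrier argument, which shows that the Cheeger set reacts to a small cut only near the cut.

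Section~\ref{sec:estimates} contains two estimates valid in any dimension. They are used in Section~\ref{sec:shape} to describe the minimizers. Section~\ref{sec:square} deals with the square.

\section{Estimates}\label{sec:estimates}

We begin with some notation and known facts. The support function of $\Omega\in\K^N$ is denoted by $s_\Omega$. A boundary point is \emph{regular} if it has only one outer unit normal, and $\NN(\Omega)\subseteq\mathbb S^{N-1}$ is the closure of the set of the normals at regular points. A convex body is the intersection of its supporting half-spaces with normal in $\NN(\Omega)$, see~\cite[Section~2.2]{Sch14}. Hence it is a polytope whenever $\NN(\Omega)$ is finite.

By~\cite{AC09}, every $\Omega\in\K^N$ has a unique Cheeger set $C$, that is, a unique set attaining $h(\Omega)$. It is convex and of class $C^{1,1}$. The sum of its principal curvatures is at most $h(\Omega)$, and $\partial C\cap\Omega$ is smooth with that sum equal to $h(\Omega)$. In particular a ball of radius $1/h(\Omega)$ rolls freely inside $C$. By uniqueness, $C$ depends continuously on $\Omega$ in the Hausdorff distance. The points of $\partial C\cap\partial\Omega$ are called \emph{contact points}, and they are regular. In the plane, letting $\Omega^r:=\{X\in\Omega:\dist(X,\partial\Omega)>r\}$, it is proved in~\cite{KL06} that $r=1/h(\Omega)$ is the only positive number with
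\begin{equation}\label{eq:KL}
|\Omega^r|=\pi r^2\,,\qquad\text{and that}\qquad C=\Omega^r+B_r\,.
\end{equation}

Our first lemma says that a minimizer has no supporting hyperplane to spare.

\begin{lem}\label{lem:touch}
If $\Omega$ is a local minimizer of $F_p$ in $\K^N$, then $s_C=s_\Omega$ on $\NN(\Omega)$. Consequently, $\NN(\Omega)$ is the set of the normals at contact points.
\end{lem}

\begin{proof}
By continuity it is enough to consider the normal $\nu$ at a regular point $X$. Suppose that $s_C\le s_\Omega-\eta$ on an open neighborhood $U$ of $\nu$, with $\eta>0$. For $t>0$ let $\Omega_t$ be the interior of
\[
\big\{Y:\ Y\cdot\xi\le s_\Omega(\xi)+t\mathbf 1_U(\xi)\ \text{ for all }\xi\in\mathbb S^{N-1}\big\}\,.
\]
Then $\Omega\subseteq\Omega_t\subseteq\Omega+B_t$, and $X\in\Omega_t$ because $X$ is regular. First eigenfunctions are positive, so $\lambda_p(\Omega_t)<\lambda_p(\Omega)$. The Cheeger set $C_t$ of $\Omega_t$ converges to $C$ as $t\to0$. Hence, for small $t$, we have $s_{C_t}\le s_\Omega$ in $U$ as well as outside $U$. Thus $C_t\subseteq\Omega$ and $h(\Omega_t)=h(\Omega)$, against the minimality of $\Omega$.
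\end{proof}

In the rest of this section and in the next one we scale $\Omega$ so that $h(\Omega)=1$, and we fix $D\ge\diam\Omega$. Unless otherwise stated, $c$ and $M$ denote positive constants that depend only on $N,p,D$ and may change from line to line. We write $\lambda=\lambda_p(\Omega)$, so that $p^{-p}\le\lambda\le\lambda_p(B_1)$. If $\Omega$ is a local minimizer and $\widetilde\Omega\in\K^N$ is close to it, then
\begin{equation}\label{eq:min}
\lambda_p(\widetilde\Omega)-\lambda\ge\lambda\big(h(\widetilde\Omega)^p-1\big)\ge p\lambda\big(h(\widetilde\Omega)-1\big)\,.
\end{equation}

Let $u>0$ be the first eigenfunction, with $\|u\|_p=1$. It is log-concave by~\cite{Sak87} and approximation, and it satisfies
\begin{equation}\label{eq:u}
\begin{gathered}
u+|\nabla u|\le M\quad\text{in }\Omega\,,\\
u\ge c\dist(\cdot,\partial B)\quad\text{in every ball $B\subseteq\Omega$ of radius $1/2$}\,.
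\end{gathered}
\end{equation}
These bounds are standard. Indeed, $u$ is bounded, and comparison with one-dimensional barriers on the supporting slabs gives $u\le M\dist(\cdot,\partial\Omega)$. The interior estimates of~\cite{Tol84} then bound the gradient. Harnack's inequality gives $u\ge c$ at distance at least $1/4$ from the boundary, and comparison with a radial $p$-harmonic function gives the second line.

The bounded matrix field
\begin{equation}\label{eq:T}
T:=\big(|\nabla u|^p-\lambda u^p\big)I-p|\nabla u|^{p-2}\nabla u\otimes\nabla u
\end{equation}
is divergence free, since $u$ is stationary under inner variations. Therefore it has a normal trace $\Gamma\in L^\infty(\partial\Omega;\R^N)$, with $\|\Gamma\|_\infty\le M$, see~\cite{Anz83}. This means that
\[
\int_\Omega Te\cdot\nabla Z=\int_{\partial\Omega}Z\,\Gamma\cdot e\de\HH^{N-1}
\]
for every $e\in\R^N$ and every Lipschitz function $Z$.

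Given a contact point, the \emph{chart} at that point consists of orthogonal coordinates $(x,y)\in\R^{N-1}\times\R$ centered there, such that $\Omega\subseteq\{y>0\}$. The unit ball with center $(0,1)$ is then contained in $C$. The lower boundary of $\Omega$ is the graph of a convex function $\phi$, defined on the projection of $\Omega$, and
\begin{equation}\label{eq:chart}
0\le\phi(x)\le|x|^2\quad\text{for }|x|<1\,,\qquad|\nabla\phi(x)|\le4|x|\quad\text{for a.e.\ }|x|\le1/4\,.
\end{equation}
We write $B'_r$ for the ball of radius $r$ around the origin of $\R^{N-1}$, and $w(\xi):=\sqrt{1+|\xi|^2}$. We define
\[
\gamma(x):=\Gamma(x,\phi(x))\cdot e_N\ w(\nabla\phi(x))\,,
\]
which for a smooth domain would be $(p-1)|\nabla u|^p$. Finally, if $V$ is compactly supported in $B'_{1/4}$, then $\Omega_V$ is the set obtained from $\Omega$ on replacing $\phi$ by $\phi+V$.

\begin{lem}\label{lem:eigen}
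In the chart at a contact point the following hold.
\begin{itemize}
\item[(i)] Let $0<\ell\le1/2$, and let $V$ be Lipschitz and compactly supported in $B'_{1/4}$, with $|V|\le\ell/2$ and $|\nabla V|\le1$. Then
\begin{equation}\label{eq:eigen}
\lambda_p(\Omega_V)\le\lambda+\int\gamma V+M\Big(\ell\int|\nabla V|^2+\frac1\ell\int V^2\Big)\,.
\end{equation}
\item[(ii)] Let $\mathcal G$ be the set of the $x\in B'_{1/4}$ such that $(x,\phi(x))$ lies on the boundary of a ball of radius $1/2$ contained in $\Omega$. Then $\gamma\ge c\,\mathbf 1_{\mathcal G}$ almost everywhere in $B'_{1/4}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathcal R:=\{|x|<1/4,\ \phi(x)<y<1\}\subseteq\Omega$. To prove~(i), set
\[
Z(x,y):=V(x)\Big(1-\frac{y-\phi(x)}\ell\Big)_+\quad\text{in }\mathcal R\,,
\]
and $Z:=0$ elsewhere in $\Omega$. Then $|Z_y|\le1/2$ and $|\nabla Z|\le2$, and $\Psi(x,y):=(x,y+Z)$ is a bi-Lipschitz map of $\Omega$ onto $\Omega_V$. The function $v:=u\circ\Psi^{-1}$ belongs to $W^{1,p}_0(\Omega_V)$, and
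\[
\int_{\Omega_V}|\nabla v|^p-\lambda v^p=\int_\Omega\Big(\Big|\nabla u-\frac{u_y}{1+Z_y}\nabla Z\Big|^p-\lambda u^p\Big)(1+Z_y)\,.
\]
The vector inside the modulus has length comparable to $|\nabla u|$. Hence the integrand is a smooth function of $\nabla Z$, with second derivatives bounded by $M$, also when $p<2$. By Taylor's formula the integral is at most
\[
\int_\Omega Te_N\cdot\nabla Z+M\int_\Omega|\nabla Z|^2\le\int\gamma V+M\Big(\ell\int|\nabla V|^2+\frac1\ell\int V^2\Big)\,.
\]
Moreover, $\int v^p\ge1/2$ and $|\int v^p-1|\le M\|V\|_1$. Dividing by $\int v^p$ produces a further error $M\|V\|_1^2$, which is absorbed by the last term. This gives~\eqref{eq:eigen}.

To prove~(ii), take $V\ge0$ in $C^1_c(B'_{1/4})$, and let $t>0$ be smaller than the infimum of $u$ on the top of $\mathcal R$. We test the trace with $Z:=V(x)(1-u/t)_+$ in $\mathcal R$, extended by zero. As $t\to0$,
\[
\int\gamma V=\frac1t\int_{\mathcal R\cap\{u<t\}}V\,\big((p-1)|\nabla u|^p+\lambda u^p\big)\,u_y+o(1)\,.
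\]
The superlevel sets of $u$ are convex. Thus the vertical section of $\mathcal R\cap\{u<t\}$ over $x$ is an interval $(\phi(x),\phi(x)+l_t(x))$, on which $u_y\ge0$. By Jensen's inequality, the integral of $u_y^{p+1}/t$ over this interval is at least $(t/l_t(x))^p$. If $x\in\mathcal G$, then~\eqref{eq:u} and~\eqref{eq:chart} give $t/l_t(x)\ge c$ for small $t$. Fatou's lemma yields $\int\gamma V\ge c\int_{\mathcal G}V$, and the claim follows.
\end{proof}

\section{The shape of minimizers}\label{sec:shape}

We start with the planar case.

\begin{thm}\label{thm:polygon}
Let $1<p<\infty$, and let $\Omega$ be a local minimizer of $F_p$ in $\K^2$. Then $\Omega$ is a polygon, and the number of its sides is bounded by a constant that depends only on $p$ and on an upper bound for $h(\Omega)\diam\Omega$.
\end{thm}

\begin{proof}
We shall find $\delta=\delta(p,D)\in(0,1/8]$ such that, in the chart at any contact point, $\phi'$ takes at most seven values at the contact points with $|x|<\delta$. This is enough. Indeed, $\partial C$ has length at most $\pi D$, so the contact set is covered by at most $1+\pi D/\delta$ discs of radius $\delta$ centered at contact points. By Lemma~\ref{lem:touch}, the set $\NN(\Omega)$ then has at most $7(1+\pi D/\delta)$ elements.

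Suppose then that $z_0<\dots<z_7$ are abscissas of contact points in $(-\delta,\delta)$, with slopes $\xi_0<\dots<\xi_7$, and let $I:=(z_0,z_7)$. By~\eqref{eq:chart}, $|\xi_i|\le4\delta$. Since $\phi$ is convex and differentiable at each $z_i$, its derivative is continuous there.

\step{I}{A lower bound for the Cheeger constant.}
Let $K:=\Omega^1$, so that $|K|=\pi$ and $C=K+B_1$. The unit disc tangent to $\partial\Omega$ over $z_i$ has its center on the lower boundary of $K$, at the abscissa $x_i:=z_i-w'(\xi_i)$. Let $J:=(x_0,x_7)$, and write the part of $K$ over $J$ as $\{\psi<y<\psi^+\}$.

For $x\in J$, the point $(x,\psi(x))$ is at distance one from some contact point. We call $z(x)$ the abscissa of that point and $\xi(x)$ the slope of $\phi$ there. Then $\xi(x)$ is a subgradient of $\psi$ at $x$. In particular $\xi(\cdot)$ is nondecreasing, with values in $[\xi_0,\xi_7]$, and
\begin{equation}\label{eq:psi}
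z=x+w'(\xi)\in I\,,\qquad\psi(x)=\phi(z)+\xi(x-z)+w(\xi)\,.
\end{equation}
We shall use repeatedly that, if a set $\widetilde\Omega$ lies above the line $y=\xi x+b$, then $\widetilde\Omega^1$ lies above the line $y=\xi x+b+w(\xi)$.

Let $\widetilde\Omega=\Omega_V$ be convex, with $V$ compactly supported in $I$. Every supporting line of $\Omega$ still supports $\widetilde\Omega$, except possibly the lower ones with slope in $(\xi_0,\xi_7)$. Hence a point of $\widetilde\Omega^1\setminus\overline K$ lies below a line $L$ with slope in $(\xi_0,\xi_7)$ that stays below $K$. The same point lies above the two lines with slopes $\xi_0$ and $\xi_7$ that support $K$ over $x_0$ and $x_7$. The first of them is above $L$ for $x\le x_0$, and the second is above $L$ for $x\ge x_7$. Therefore
\[
\widetilde\Omega^1\subseteq\overline K\cup\{x\in J,\ y<\psi(x)\}\,.
\]
It follows that if, over $J$, the set $\widetilde\Omega^1$ lies above the graph of $\psi+\chi$, for some function $\chi\le\psi^+-\psi$, then $|\widetilde\Omega^1|\le\pi-\alpha$ with $\alpha:=\int_J\chi$. For $\widetilde\Omega$ close to $\Omega$ this implies
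\begin{equation}\label{eq:hlower}
h(\widetilde\Omega)-1\ge
\begin{cases}
\alpha/(2\pi)\quad&\text{if }\alpha\le0\,,\\
c\,\alpha&\text{if }\alpha>0\,.
\end{cases}
\end{equation}
To see this, let $r=1/h(\widetilde\Omega)$. If $r\ge1$, then~\eqref{eq:KL} gives $\pi r^2\le\pi-\alpha$, which proves the first line and shows that $r<1$ when $\alpha>0$. If $r<1$, then $\pi r^2\le\pi-\alpha+P(\widetilde\Omega)(1-r)$, which proves the second line.

\step{II}{The contact set has positive density.}
We claim that, for every continuous $\Theta\ge0$ with compact support in $(\xi_0,\xi_7)$,
\begin{equation}\label{eq:density}
\int_I\Theta(\phi'(z))\de z\le M\int_J\Theta(\xi(x))\de x\,.
\end{equation}
Let $\phi^*$ be the Legendre transform of $\phi$. For $t>0$ we push the supporting lines outwards, by setting
\[
\phi_t(x):=\sup_{\xi\in\R}\big\{\xi x-\phi^*(\xi)-t\Theta(\xi)\big\}\,,\qquad V_t:=\phi_t-\phi\,.
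\]
Then $\phi_t$ is convex and $-t\|\Theta\|_\infty\le V_t\le0$. The function $V_t$ vanishes wherever $\phi$ has a subgradient outside the support of $\Theta$, so it is compactly supported in $I$, and $|V_t'|\le\xi_7-\xi_0\le1$. As $t\to0$, almost everywhere we have $V_t/t\to-\Theta(\phi')$ and $V_t'\to0$. We apply~\eqref{eq:eigen} with $\ell=Lt$, let $t\to0$, and then let $L\to\infty$. This gives
\begin{equation}\label{eq:gain}
\limsup_{t\to0^+}\frac{\lambda_p(\Omega_{V_t})-\lambda}t\le-\int_I\gamma\,\Theta(\phi')\,.
\end{equation}

Consider a regular boundary point whose slope belongs to the support of $\Theta$. Its supporting line meets $\partial\Omega$ in a point or in a segment, lying over $I$, and this intersection contains a contact point by Lemma~\ref{lem:touch}. In the first case the abscissa of the point belongs to $\mathcal G$. In the second case, take the unit disc tangent at the contact point, and shrink it towards either endpoint of the segment by a factor in $[1/2,1]$. The resulting discs are contained in $\Omega$, and they touch half of the segment. Since $\phi'$ is constant on each of these countably many segments, Lemma~\ref{lem:eigen}(ii) gives
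\begin{equation}\label{eq:hopf}
\int_I\gamma\,\Theta(\phi')\ge c\int_I\Theta(\phi')\,.
\end{equation}
On the other hand, by~\eqref{eq:psi} and the definition of $\phi_t$, Step~I applies to $\Omega_{V_t}$ with $\chi=-t\Theta(\xi(x))$. Now~\eqref{eq:density} follows from~\eqref{eq:min}, \eqref{eq:hlower}, \eqref{eq:gain} and~\eqref{eq:hopf}.

\step{III}{An unstable perturbation.}
For $1\le i\le6$ choose Lipschitz functions $G_i\ge0$ with $G_i(\xi_i)>0$, supported in pairwise disjoint closed subintervals of $(\xi_0,\xi_7)$. Each $G_i(\phi')$ is positive almost everywhere near $z_i$. For $G$ in the span of $G_2,\dots,G_5$ we define
\[
V(z):=\int_{z_0}^zG(\phi')\qquad\text{for }z\in\overline I\,.
\]
The span has dimension four, so we can choose $G\neq0$ such that
\begin{equation}\label{eq:three}
V(z_7)=0\,,\qquad\int_I\gamma V=0\,,\qquad\int_JV(z(x))\de x=0\,.
\end{equation}
Then $V\not\equiv0$ is compactly supported in $I$, and we extend it by zero. For small $t>0$ the map $\xi\mapsto\xi+tG(\xi)$ is increasing, so $\phi+tV$ is convex. From~\eqref{eq:eigen} with $\ell=\delta$, together with $\|V\|_2\le2\delta\|V'\|_2$, we get
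\begin{equation}\label{eq:up}
\lambda_p(\Omega_{tV})-\lambda\le M\delta\,t^2\|V'\|_2^2\,.
\end{equation}

Fix $x\in J$ and write $z=z(x)$ and $\xi=\xi(x)$. The set $\Omega_{tV}$ lies above the tangent line to $\phi+tV$ at $z$, whose slope is $\xi_t:=\xi+tG(\xi)$. Hence, by~\eqref{eq:psi}, over the point $x$ the set $\Omega_{tV}^1$ lies above the height
\begin{align*}
\phi(z)&+tV(z)+\xi_t(x-z)+w(\xi_t)\\
&=\psi(x)+tV(z)+w(\xi_t)-w(\xi)-w'(\xi)(\xi_t-\xi)\\
&\ge\psi(x)+tV(z)+\frac{t^2}6G(\xi)^2=:\psi(x)+\chi(x)\,.
\end{align*}
Here we used that $w''\ge1/3$ on $[-1,1]$. By~\eqref{eq:density} with $\Theta=G_1$ and with $\Theta=G_6$, the monotone function $\xi(\cdot)$ takes values on both sides of the support of $G$. So $\chi$ has compact support in $J$, and $\chi\le\psi^+-\psi$ for small $t$. By~\eqref{eq:three}, and by~\eqref{eq:density} with $\Theta=G^2$,
\[
\int_J\chi=\frac{t^2}6\int_JG(\xi(x))^2\de x\ge c\,t^2\|V'\|_2^2\,.
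\]
Thus~\eqref{eq:hlower} and~\eqref{eq:min} give $\lambda_p(\Omega_{tV})-\lambda\ge c\,t^2\|V'\|_2^2$. This contradicts~\eqref{eq:up} as soon as $\delta<c/M$, and the proof is complete.
\end{proof}

\begin{cor}\label{cor:sides}
For every $1<p<\infty$ there is an integer $n(p)$ such that each minimizer of $F_p$ in $\K^2$ is a polygon with at most $n(p)$ sides.
\end{cor}

\begin{proof}
By~\cite[Proposition~3.5]{BBP23}, along any sequence in $\K^2$ with unit area and diverging diameter the lower limit of $F_p$ is at least $m_1$, the value of an interval. By~\cite[Theorem~3.3]{PS25} we have $m_2<m_1$. Hence the minimizers of unit area have uniformly bounded diameter. Their inradius is then bounded from below, and their Cheeger constant from above, so Theorem~\ref{thm:polygon} applies with a uniform constant.
\end{proof}

\begin{rem}[Dependence on $p$]
The number of sides of a minimizer tends to infinity as $p\to\infty$. In particular, the square cannot be optimal for all $p$. Indeed, let $\Omega$ be a convex polygon with at most $n$ sides and inradius one. Then $\Omega^r$ contains a translate of $(1-r)\Omega$, and~\eqref{eq:KL} gives
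\[
h(\Omega)\le1+\sqrt{\pi/|\Omega|}\le1+\sqrt{\frac{\pi}{n\tan(\pi/n)}}<2\,.
\]
By the Hersch--Protter inequality, see~\cite{Bra18}, we have $\lambda_p(\Omega)\ge\lambda_p((-1,1))$, and the $p$-th root of the latter tends to one. On the other hand, $F_p[B_1]\to1/2$.
\end{rem}

We now pass to arbitrary dimension, where~\eqref{eq:KL} is not available.

\begin{thm}\label{thm:normals}
Let $N\ge2$ and $1<p<\infty$, and let $\Omega$ be a local minimizer of $F_p$ in $\K^N$. Then $\HH^{N-1}(\NN(\Omega))=0$. In particular $\partial\Omega$ is not of class $C^1$, and its Gauss curvature vanishes almost everywhere.
\end{thm}

\begin{proof}
The last sentence follows from the first one. A body of class $C^1$ has $\NN(\Omega)=\mathbb S^{N-1}$, and by the area formula a set of positive measure on which the Gauss curvature is positive has a Gauss image of positive measure. We therefore assume that $\HH^{N-1}(\NN(\Omega))>0$ and look for a contradiction.

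\step{I}{The choice of a point.}
By Lemma~\ref{lem:touch}, the function $s_\Omega-s_C\ge0$ vanishes on $\NN(\Omega)$. By Alexandrov's theorem, at almost every $\nu\in\NN(\Omega)$ both support functions are twice differentiable, with the same gradient and the same Hessian. This Hessian is at least the identity on $\nu^\perp$, because a unit ball rolls inside $C$. The common gradient is a contact point with normal $\nu$. The Gauss map of $C$ is Lipschitz, so it sends negligible sets to negligible sets. Hence we can choose $\nu$ so that this contact point is also a Lebesgue point of $\Gamma$ and a density point of the contact set.

We work in the chart at this point, and call $f$ the function describing the lower boundary of $C$. By Legendre duality there is a positive definite matrix $A$ such that, with $q(x):=\frac12Ax\cdot x$,
\[
\phi(x)=q(x)+o(|x|^2)\,,\qquad f(x)=q(x)+o(|x|^2)\,.
\]
By convexity, also $\nabla\phi(x)=Ax+o(|x|)$. Let $\kappa:=\tr A$. The origin is a Lebesgue point of $\gamma$, and its value $\gamma_0$ there is positive by Lemma~\ref{lem:eigen}(ii). From now on the constants may depend on $A$ and $\gamma_0$, but not on the small parameter $\eps$.

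We say that a family of Lipschitz functions $W$ is \emph{of size $\eps$} if they are supported in $B'_{M\eps}$ and satisfy $|\nabla W|\le M\eps$. For such a family, expanding $w$ and integrating by parts gives
\begin{equation}\label{eq:area}
\int W+\int\big(w(\nabla\phi+\nabla W)-w(\nabla\phi)\big)=(1-\kappa)\int W+\frac12\int|\nabla W|^2+o(\eps^{N+1})\,.
\end{equation}
The left-hand side is the change of $\EE(E):=P(E)-|E|$ when a lower boundary with gradient $\nabla\phi$ is raised by $W$. Notice that $\EE(E)\ge0$ for all $E\subseteq\Omega$, since $h(\Omega)=1$.

We shall consider convex sets $\Omega_\eps=\Omega_V$, with $V$ of size $\eps$, and their Cheeger sets $C_\eps$. The lower boundaries $f_\eps$ of these Cheeger sets converge uniformly to $f$ on $B'_{1/4}$, and have uniformly bounded Hessians there. We have $h(\Omega_\eps)-1=\EE(C_\eps)/|C_\eps|$ and $|C_\eps|\to|C|$. Hence~\eqref{eq:min}, and~\eqref{eq:eigen} with $\ell=\eps$, give
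\begin{equation}\label{eq:balance}
\gamma_0\int V+o(\eps^{N+1})\ge(c_0+o(1))\,\EE(C_\eps)\,,\qquad\text{where }c_0:=\frac{p\lambda}{|C|}\,.
\end{equation}

\step{II}{Adding a small cone.}
Let $\phi+V$ be the largest convex function below $\phi$ whose value at the origin is $-\eps^2$. Then $-\eps^2\le V\le0$. Moreover, $V$ vanishes at every point where $\phi$ has a supporting affine function whose value at the origin is at most $-\eps^2$. Since $A$ is positive definite, this happens outside $B'_{M\eps}$. Hence $V$ is of size $\eps$, and $\int V\le-c\,\eps^{N+1}$.

The lower boundary of $\Omega\cup C_\eps$ is $\phi+W$, where $W:=\min\{f_\eps-\phi,0\}$ satisfies $V\le W\le0$. Where $W<0$ we have $f_\eps\le M\eps^2$. Since $f_\eps\ge-\eps^2$ and the Hessian of $f_\eps$ is bounded, $|\nabla f_\eps|\le M\eps$ at those points. Thus $W$ is of size $\eps$. By the submodularity of the perimeter and by~\eqref{eq:area},
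\[
\EE(C_\eps)\ge\EE(C_\eps\cap\Omega)+\EE(C_\eps\cup\Omega)-\EE(\Omega)\ge(1-\kappa)_+\int V+o(\eps^{N+1})\,.
\]
Comparing with~\eqref{eq:balance}, and recalling that $\gamma_0>0$, we find
\begin{equation}\label{eq:cone}
\kappa<1\qquad\text{and}\qquad\gamma_0\le c_0(1-\kappa)\,.
\end{equation}

\step{III}{The effect of a small cut is local.}
Now let $\Omega_\eps:=\Omega\cap\{y>\eps^2\}$. Its lower boundary is $\phi_\eps:=\max\{\phi,\eps^2\}$, and $V=(\eps^2-\phi)_+$ is of size $\eps$. We claim that, for a suitable fixed $L$,
\begin{equation}\label{eq:local}
f_\eps\le M\eps^2\quad\text{in }B'_{2L\eps}\,,\qquad\tau_\eps:=\max_{|x|=L\eps}(f_\eps-\phi)=o(\eps^2)\,.
\end{equation}
By~\eqref{eq:cone} we can fix $\beta>0$ with $\kappa+2\beta(N-1)<1$. Where $f_\eps>\phi_\eps$, the function $f_\eps$ is smooth and convex, and its graph has mean curvature $h(\Omega_\eps)\ge1$, so that $\Delta f_\eps\ge1$. At such points $f_\eps-q-\beta|x-\bar x|^2$ cannot have a local maximum. Therefore, for every ball $B\subseteq B'_{1/4}$ with center $\bar x$ and radius $\varrho$,
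\begin{equation}\label{eq:barrier}
(f_\eps-q)(\bar x)\le\max\Big\{\sup_B(\phi_\eps-q)\,;\ \sup_B(f_\eps-q)-\beta\varrho^2\Big\}\,.
\end{equation}

Set $\omega(R):=\sup_{B'_R}(f_\eps-q)$ and $\sigma(R):=\sup_{B'_R}|\phi-q|=o(R^2)$. Fix $R_0\le1/4$ so small that $\sigma(R)\le\beta R^2/32$ for all $R\le R_0$, and that $f-q\le\beta R_0^2/8$ in $B'_{R_0}$. For small $\eps$ we then have $\omega(R_0)\le\beta R_0^2/4$. If $2R\le R_0$ and $\omega(2R)\le\beta R^2$, then~\eqref{eq:barrier} with $\varrho=R$ gives
\begin{equation}\label{eq:dyadic}
\omega(R)\le\eps^2+\sigma(2R)\,.
\end{equation}
The right-hand side is at most $\beta R^2/4$ as long as $\beta R^2\ge8\eps^2$. By induction, \eqref{eq:dyadic} holds for all $R=2^{-j}R_0$ with $j\ge1$ and $\beta R^2\ge8\eps^2$. Hence $\omega(L'\eps)\le\eps^2+o(\eps^2)$ for every fixed $L'$, which proves the first part of~\eqref{eq:local}.

Finally, let $\varrho:=2\eps/\sqrt\beta$, and choose $L$ so large that $\phi_\eps=\phi$ outside $B'_{L\eps-\varrho}$. For $|\bar x|=L\eps$, the first term in the maximum in~\eqref{eq:barrier} is $o(\eps^2)$, and the second one is negative. This proves the second part.

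\step{IV}{Conclusion.}
With the sets of Step~III, let $W:=(f_\eps-\phi-\tau_\eps)_+$ in $B'_{L\eps}$, and $W:=0$ elsewhere. By~\eqref{eq:local} and convexity, $W$ is of size $\eps$, and $W\ge V-\tau_\eps$. Lowering the boundary of $C_\eps$ from $f_\eps$ to $f_\eps-W$ produces a subset of $\Omega$, on which $\EE$ is nonnegative. Since $\nabla(f_\eps-W)=\nabla\phi$ where $W>0$, formula~\eqref{eq:area} gives
\[
\EE(C_\eps)\ge(1-\kappa)\int V+\frac12\int|\nabla W|^2+o(\eps^{N+1})\,.
\]
We have $W\ge\eps^2/2$ in $B'_{\eps/2}$, so $\int|\nabla W|^2\ge c\,\eps^{N+1}$ by Poincar\'e's inequality. Since $0<\int V\le M\eps^{N+1}$, inequality~\eqref{eq:balance} yields $\gamma_0>c_0(1-\kappa)$. This contradicts~\eqref{eq:cone}.
\end{proof}

\begin{rem}
For $N\ge3$ we do not know whether minimizers are polytopes.
\end{rem}

\section{The square}\label{sec:square}

In this section $N=p=2$, and we no longer normalize the Cheeger constant. Let $Q:=(-\frac12,\frac12)^2$. Its first eigenfunction is $u=2\cos(\pi x)\cos(\pi y)$, with eigenvalue $\lambda_0=2\pi^2$, and its Cheeger constant is $h_0=2+\sqrt\pi$. By~\eqref{eq:KL}, its Cheeger set touches each side along a centered segment of length $2b$ and has area $4b$, where
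\[
b:=\frac12-\frac1{h_0}<\frac14\,.
\]

\begin{thm}\label{thm:square}
Every $\Omega\in\K^2$ sufficiently close to $Q$ in the Hausdorff distance satisfies $F_2[\Omega]\ge F_2[Q]$, with equality only if $\Omega$ is a square.
\end{thm}

\begin{proof}
Throughout the proof, $o(1)$ refers to the limit $\Omega\to Q$, and $c$ is a positive numerical constant. We first remove whatever happens near the corners, then we straighten the sides, and finally we treat quadrilaterals.

\step{I}{The corners.}
Let $\nu_i$ and $\tau_i$, for $1\le i\le4$, be the outer normals and the unit tangents of the sides of $Q$. Near the middle part of the $i$-th side, $\Omega$ is described by $X\cdot\nu_i<g_i(X\cdot\tau_i)$. Here $g_i$ is concave, and on $[-\frac13,\frac13]$ we have $g_i\to\frac12$ and $g_i'\to0$ uniformly. We extend $g_i$ from this interval to $\R$ by its one-sided tangent lines at the endpoints, and we set
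\[
\widehat\Omega:=\bigcap_{i}\big\{X\cdot\nu_i<g_i(X\cdot\tau_i)\big\}\supseteq\Omega\,.
\]
Then $\widehat\Omega\to Q$, so its Cheeger set converges to that of $Q$. Since $b<1/3$, that Cheeger set is eventually contained in $\Omega$. Hence $h(\widehat\Omega)=h(\Omega)$ and $F_2[\Omega]\ge F_2[\widehat\Omega]$, with equality only if $\Omega=\widehat\Omega$.

\step{II}{The sides.}
Let $a_i\ge g_i$ be an affine function with $a_i(0)=g_i(0)$, and let $R$ be the quadrilateral defined as $\widehat\Omega$ with $a_i$ in place of $g_i$. The functions $U_i:=a_i-g_i\ge0$ are convex, vanish at the origin, and are affine on the two half-lines $|s|\ge1/3$. Let $\beta:=\sum_i\Lip(U_i)=o(1)$. We claim that
\begin{equation}\label{eq:sides}
\log F_2[\widehat\Omega]^2\ge\log F_2[R]^2+c\,\beta\,.
\end{equation}

Consider the vector field
\[
Z(X):=\sum_iU_i(X\cdot\tau_i)\Big(\frac12+X\cdot\nu_i\Big)\nu_i\,.
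\]
Near $Q$ we have $|Z|+|DZ|=O(\beta)$. Denoting by $i'$ the side opposite to $i$,
\[
Z\cdot\nu_i=U_i-\Big(\frac12-X\cdot\nu_i\Big)(U_i+U_{i'})\,,
\]
with each $U_j$ evaluated at $X\cdot\tau_j$. Since $a_i$ and $g_i$ equal $\frac12+o(1)$ and have slopes $o(1)$, it follows that
\[
(\mathrm{id}+Z)(\widehat\Omega)\subseteq(1+o(\beta))R\,,\qquad(\mathrm{id}-Z)(R)\subseteq(1+o(\beta))\widehat\Omega\,.
\]

We transplant the eigenfunction of $\widehat\Omega$ by means of the first inclusion. If $\widehat T$ is the field~\eqref{eq:T} of $\widehat\Omega$, we get
\[
\lambda_2(R)\le\lambda_2(\widehat\Omega)+\int_{\widehat\Omega}\widehat T:DZ+o(\beta)\,.
\]
The eigenfunctions, extended by zero, converge strongly in $H^1(\R^2)$. Thus $\widehat T$ converges in $L^1$ to the field $T$ of the square. Since $\int_QT:DZ=-\int_{\partial Q}|\nabla u|^2Z\cdot\nu$, we obtain
\begin{equation}\label{eq:side1}
\log\lambda_2(\widehat\Omega)\ge\log\lambda_2(R)+\sum_i\int_{-1/2}^{1/2}2\cos^2(\pi s)\,U_i(s)\de s+o(\beta)\,.
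\end{equation}

Next we transplant the Cheeger set of $R$ by means of the second inclusion. Its boundary consists of four arcs of curvature $h(R)$ and of four segments, which converge to those of the square. The arcs do not contribute to the first variation of $P-h(R)|\cdot|$, while the segments contribute $h(R)\int Z\cdot\nu$. Dividing by the area, which tends to $4b$, we obtain
\begin{equation}\label{eq:side2}
\log h(\widehat\Omega)\le\log h(R)+\frac1{4b}\sum_i\int_{-b}^bU_i(s)\de s+o(\beta)\,.
\end{equation}

Let $k(s):=2\cos^2(\pi s)-\frac1{2b}\mathbf 1_{(-b,b)}(s)$. This function is even and has zero integral on $(0,\frac12)$. It is negative on $(0,b)$, because $b<1/4$, and positive on $(b,\frac12)$. Hence $\int_s^{1/2}k>0$ for all $0<s<\frac12$, and
\[
\int_0^{1/2}k\,U_i=\int_0^{1/2}U_i'(s)\Big(\int_s^{1/2}k\Big)\de s\ge c\,\sup_{s>0}U_i'(s)\,.
\]
Here we used that $U_i'\ge0$ on $(0,\frac12)$ and that it equals its supremum on $(\frac13,\frac12)$. The same holds on the negative half-line. Now~\eqref{eq:sides} follows from~\eqref{eq:side1} and~\eqref{eq:side2}. In particular $F_2[\widehat\Omega]\ge F_2[R]$, with equality only if $\widehat\Omega=R$.

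\step{III}{Quadrilaterals.}
Every quadrilateral close to $Q$ is similar to the image of $Q$ under a map
\[
(x,y)\mapsto\big((1+t)x+sy+e_1xy\,,\ (1-t)y+sx+e_2xy\big)
\]
with small parameters. The first eigenvalue is simple, so it is an analytic function of $(t,s,e_1,e_2)$. The same is true of the Cheeger constant: by~\eqref{eq:KL} it is the larger root of
\begin{equation}\label{eq:quadratic}
|R|\,h^2-P(R)\,h+\sum_i\tan(\theta_i/2)-\pi=0\,,
\end{equation}
where the $\theta_i$ are the exterior angles. The symmetries of the square send $(t,s,e_1,e_2)$ to
\[
(t,-s,e_1,-e_2)\,,\qquad(t,-s,-e_1,e_2)\,,\qquad(-t,s,e_2,e_1)\,.
\]
Hence the origin is a critical point of $F_2^2$, the Hessian there is diagonal, and its last two entries coincide. It remains to show that the second derivative is positive along rectangles, parallelograms and isosceles trapezoids.

For the rectangle with sides $e^{\pm t}$ we have $\lambda_2=\lambda_0\cosh(2t)$ and $h=2\cosh t+\sqrt{\pi+4\sinh^2t}$. Therefore
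\[
F_2^2/F_2[Q]^2=1+\Big(2-\frac2{\sqrt\pi}\Big)t^2+o(t^2)\,,
\]
and the coefficient is positive.

For the other two families, let $R_\eps$ be the image of $Q$ under $(x,y)\mapsto(x+\eps\zeta,y)$, where $\zeta=y$ or $\zeta=2xy$. In both cases the area is one, the perimeter is $2+2\sqrt{1+\eps^2}$, and the sum in~\eqref{eq:quadratic} is $4\sqrt{1+\eps^2}$. Thus $h(R_\eps)=h_0+\eps^2/2+o(\eps^2)$, that is,
\begin{equation}\label{eq:hsecond}
h(R_\eps)^2/h_0^2=1+\eps^2/h_0+o(\eps^2)\,,\qquad1/h_0<0.266\,.
\end{equation}
Pulled back to $Q$, the quadratic form $\int_{R_\eps}|\nabla v|^2-\lambda_0v^2$ becomes $q_0+\eps q_1+\eps^2q_2+O(\eps^3)$, where
\begin{gather*}
q_0[v]=\int_Q|\nabla v|^2-\lambda_0v^2\,,\qquad q_2[v]=\int_Q|\nabla\zeta|^2v_x^2\,,\\
q_1[v]=\int_Q\zeta_x\big(v_y^2-v_x^2-\lambda_0v^2\big)-2\zeta_yv_xv_y\,.
\end{gather*}
By parity in $y$ we have $q_1[u]=0$. Second-order perturbation theory then gives $\lambda_2(R_\eps)=\lambda_0+\Lambda\eps^2+o(\eps^2)$, with
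\[
\Lambda=\min_{\psi\in H^1_0(Q)}\big\{q_0[\psi]+2q_1(u,\psi)+q_2[u]\big\}\,.
\]
Now $\zeta_{xx}=\zeta_{yy}=0$, the function $u_x$ solves $-\Delta u_x=\lambda_0u_x$, and $u_x\,\partial_\nu u_x=0$ on $\partial Q$. Integrating by parts, for $\psi\in H^1_0(Q)$ we find
\[
q_1(u,\psi)=2\int_Q\psi\,\nabla\zeta\cdot\nabla u_x=-q_0(\zeta u_x,\psi)\,,\qquad q_2[u]=q_0[\zeta u_x]\,.
\]
Hence $\Lambda$ is the minimum of $q_0[v]$ among the functions $v=\psi-\zeta u_x$. These vanish on the horizontal sides, and on each vertical side they equal $2\pi y\cos(\pi y)$ up to a sign.

We expand such a $v$ in the Dirichlet eigenfunctions of the variable $y$, which diagonalize $q_0$. The coefficient of $\cos(\pi y)$ vanishes at $x=\pm\frac12$, so its contribution is nonnegative by Poincar\'e's inequality. All the higher modes contribute nonnegatively as well. The coefficient $\varphi(x)$ of $\sqrt2\sin(2\pi y)$ satisfies
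\[
|\varphi(\pm\tfrac12)|=2\sqrt2\,\pi\int_{-1/2}^{1/2}y\cos(\pi y)\sin(2\pi y)\de y=\frac{16\sqrt2}{9\pi}\,.
\]
Its contribution $\int\varphi'^2+2\pi^2\varphi^2$ is at least $2\sqrt2\,\pi\tanh(\pi/\sqrt2)\,\varphi(\frac12)^2$, the value for a multiple of $\cosh(\sqrt2\,\pi x)$. Therefore
\[
\frac\Lambda{\lambda_0}\ge\frac{512\sqrt2}{81\pi^3}\tanh\Big(\frac\pi{\sqrt2}\Big)>0.281\,.
\]
Comparing with~\eqref{eq:hsecond}, we see that the Hessian is positive definite. Thus $F_2[R]\ge F_2[Q]$, with equality only if $R$ is a square. Together with Steps~I and~II, this proves the theorem.
\end{proof}

We close with a global bound. It falls short of~\eqref{eq:parini}, but it shows that $\lambda_2>h^2$ for every planar convex set.

\begin{prop}\label{prop:global}
Every $\Omega\in\K^2$ satisfies $F_2[\Omega]\ge1.03$.
\end{prop}

\begin{proof}
By continuity and scaling we may assume that $\Omega$ is a polygon with $h(\Omega)=1$. Then $K:=\Omega^1$ has area $\pi$. Let $k:=1.03$ and $\beta:=k\cot k$. Up to a negligible set, $\Omega\setminus K$ is foliated by segments that start orthogonally from the sides and have length $l\le1$. Those that reach $\partial K$ have length one and meet it orthogonally. For a function $\varphi$ with $\varphi(0)=0$ one has
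\[
\int_0^l\varphi'^2-k^2\varphi^2\ge k\cot(kl)\,\varphi(l)^2\ge0\,.
\]
Hence, for every $v\in H^1_0(\Omega)$,
\[
\int_\Omega|\nabla v|^2-k^2v^2\ge\int_K\big(|\nabla v|^2-k^2v^2\big)+\beta\int_{\partial K}v^2\,.
\]
By the Bossel--Daners inequality~\cite{Bos86,Dan06}, the first Robin eigenvalue of $K$ with parameter $\beta$ is at least that of the unit disc. The latter is $\mu^2$, where $\mu$ is the first positive root of $\mu J_1(\mu)=\beta J_0(\mu)$. Since $J_1(k)/J_0(k)<0.599<\cot k$, we have $\mu>k$. The right-hand side above is therefore nonnegative, and $\lambda_2(\Omega)\ge k^2$.
\end{proof}

\end{document}
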